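# Quantum Channels with Parameter Estimation: Undecidability and the Limits of Single-Letter Formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a random-parameter quantum channel whose receiver must decode a message and estimate the parameter sequence. Pereg gave single-letter and regularized formulas for the capacity-distortion region under four kinds of channel side information (CSI) at the encoder. We determine whether the single-letter formula is exact for classical, measurement, classical-quantum, and entanglement-breaking channels, under each kind of CSI. With strictly-causal CSI, even the regularized formula is too small. We replace it by a correct one, and prove that it is undecidable whether a positive rate is achievable at zero distortion. We also obtain unbounded gaps for three older single-letter formulas: the Gel'fand-Pinsker formula for classical-quantum channels, the Luo-Devetak formula for lossy compression with quantum side information, and the classical non-causal rate-and-state inner bound.

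**Index Terms.** Quantum Shannon theory, rate-and-state channel, side information, superadditivity, undecidability.

## I. Introduction

Many communication problems are modeled by a channel whose law depends on a random parameter that the sender observes. In the rate-and-state problem, the receiver must decode a message and also estimate the parameter sequence [2]. For classical channels, the optimal tradeoff has a single-letter formula when CSI is absent [3], strictly causal, or causal [4]. With non-causal CSI, the analogous formula is an inner bound [5], and the optimal region is unknown [6].

Pereg [1] formulated the quantum version of this problem. His main theorem describes the strictly-causal region by a regularized formula, and states that the regularization can be dropped for measurement channels. Without CSI, he obtained a single-letter formula for all entanglement-breaking channels. It is natural to ask whether that formula extends to entanglement-breaking channels with CSI, and whether some finite formula covers all channels.

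We answer the first question in every setting. We answer the second by an undecidability theorem. Our results are as follows.

- With strictly-causal CSI, no algorithm decides whether a channel supports a positive rate at zero distortion (Theorem 1).
- The regularized strictly-causal formula of [1] fails for classical-quantum channels, by an arbitrarily large margin (Theorem 2). Its single-letter formulas for measurement channels fail when the encoder has a quantum memory (Theorem 4).
- A source with quantum side information can have a lossy compression rate of at most 2 bits, while the single-letter expression is arbitrarily large (Corollary 3).
- The non-causal single-letter inner bound is not tight, even for classical channels (Theorem 5).
- A classical-quantum channel with output dimension $N$ can have non-causal capacity $(1-o(1))\log N$, while the single-letter Gel'fand-Pinsker expression is $o(1)$ (Theorem 6).
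- A corrected regularized formula holds for all channels, and the single-letter formula is exact in the remaining cases (Theorem 7).

Each counterexample spreads one task over several channel uses in a way that a classical auxiliary variable describes only at a much higher cost. The proofs use nonlocal games, state exclusion, steering, and concentration of measure.

Section II gives the definitions and Section III reviews related work. Section IV states the results, and Section V summarizes them in a table. All proofs are in the appendices.

## II. Definitions

### A. Notation and Channels

Alphabets and Hilbert spaces are finite, and logarithms are to base 2. We write $[n]=\{1,\dots,n\}$, $|B|$ for the dimension of a system $B$, and $h$ for the binary entropy. The sequence $S^n$ with its $i$th entry removed is $S^{\setminus i}$.

A random-parameter channel $\mathcal N$ consists of a pmf $q$ on $\mathcal S$ and quantum channels $\mathcal N^{(s)}_{A\to B}$. The parameters $S_1,S_2,\dots$ are i.i.d. with law $q$. A distortion function $d:\mathcal S\times\hat{\mathcal S}\to[0,1]$ is part of the description, and is extended to sequences by averaging.

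A *measurement channel* has a classical output. A *classical-quantum* (c-q) channel first measures its input in a fixed basis. A *classical* channel has both properties. All of these are *entanglement breaking*: each $\mathcal N^{(s)}$ is a measurement followed by a state preparation.

### B. Coding

Let $\star\in\{\text{none},\text{s-c},\text{caus},\text{n-c}\}$ denote the kind of CSI. A family of states $\rho^{s^n}_{A^n}$ is *$\star$-admissible* if, for every $i$, its marginal on $A^i$ depends on no parameter, only on $s^{i-1}$, only on $s^i$, or arbitrarily on $s^n$, respectively.

A code assigns an admissible family to each message. Bob measures $B^n$ and obtains $(\hat M,\hat S^n)$. This is the model of [1, Definition 3]. Alice and Bob share no resources in advance.

A pair $(R,D)$ with $R\ge0$ is *achievable* if, for every $\varepsilon>0$ and all large $n$, some code has rate at least $R-\varepsilon$, maximal error probability at most $\varepsilon$, and expected distortion at most $D+\varepsilon$. The direct parts of [1] are proved in this form. The set of achievable pairs is $\mathbb C_\star(\mathcal N)$. The capacity without estimation is $C_\star(\mathcal N)$.

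### C. Single-Letter Regions

Choose a classical variable $U$ jointly distributed with $S$, input states $\theta^{u,s}_A$, and for each $u$ a POVM on $B$ with outcome $\hat S$. The region $\mathcal R_{\text{n-c}}(\mathcal N)$ consists of the pairs that satisfy, for some such choice,

$$0\le R\le I(U;B)-I(U;S),\qquad D\ge \mathbb E\,d(S,\hat S). \tag{1}$$

The other regions restrict this choice successively:

- For $\mathcal R_{\text{caus}}$, $U=(X,Z)$ with $X$ independent of $S$, and the input is $\theta^{x,s}$.
- For $\mathcal R_{\text{s-c}}$, the input is moreover $\theta^x$.
- For $\mathcal R_{\text{none}}$, the variable $Z$ is moreover constant.

These are the regions of [1], with the non-causal input allowed to depend on $s$ as in [1, Corollary 10].

We write $\mathcal R^{(k)}_\star(\mathcal N)$ for $\mathcal R_\star(\mathcal N^{\otimes k})$ with the rate divided by $k$. The Gel'fand-Pinsker expression $\mathsf C(\mathcal N)$ is the maximum of $I(U;B)-I(U;S)$ over all non-causal choices.

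A set of pairs has a *distortion floor* if there is $D_0>0$ such that all its pairs satisfy $D\ge D_0$. Such a set excludes small distortion even at rate zero.

## III. Related Work

### A. Capacity-Distortion Regions

Theorem 3 of [1] states that $\mathbb C_{\text{s-c}}=\bigcup_k\mathcal R^{(k)}_{\text{s-c}}$, and that $\mathbb C_{\text{s-c}}=\mathcal R_{\text{s-c}}$ for measurement channels. Theorem 5 of [1] gives the causal analogue. We use the single-letter direct parts of these theorems.

The converses have two limitations. The regularized converse identifies $X$ with the message, which omits the dependence of the inputs on past parameters. The converses for measurement channels are written for product-state encoders and remain valid for those, but the code definition also permits entangled inputs. We show that both limitations change the answer.

Without CSI, $\mathbb C_{\text{none}}=\mathcal R_{\text{none}}$ for entanglement-breaking channels [1, Theorem 7]. That proof, following Wang, Das, and Wilde [7], replaces quantum outputs by intermediate classical outcomes. Our single-letter converses use the same idea.

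### B. Regularization

Boche, Cai, and Nötzel [8] found a single-letter causal capacity for c-q channels, but only a regularized non-causal formula. That formula is still the one quoted in recent work [9]. Luo and Devetak [10] obtained a regularized formula for lossy compression with quantum side information. To our knowledge, neither regularization was known to be necessary. The closest result is the non-additivity of c-q wiretap channels, due to Tikku, Berta, and Renes [11].

### C. Exclusion and Nonlocal Games

Caves, Fuchs, and Schack [12] determined when one of three pure states can be excluded without error. A Gram-matrix treatment of exclusion appears in [13], and activation by several copies in [14]. Havlíček and Barrett [15] used exclusion from a triple to separate quantum and classical one-way communication. We use their task.

Undecidability is known for several communication problems with unlimited shared entanglement, including multiple-access channels [16], covert channels [17], and a restricted zero-error problem [18]. These results reduce from nonlocal games, as we do. Theorem 1 concerns a memoryless point-to-point channel with vanishing error and no prior entanglement, and rests on $\mathrm{MIP}^*=\mathrm{RE}$ [19].

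## IV. Main Results

### A. Strictly-Causal Side Information

We begin with an effect that the regularized formula does not capture. It is a simple form of the retro-correction of Bennett, Devetak, Shor, and Smolin [20].

**Example 1.** Suppose that the channel carries two qubits and applies a uniformly random Pauli operator $S$ to the first. Without CSI, its capacity is 1. With strictly-causal CSI, Alice sends half of an EPR pair as the first qubit, learns $S$, and corrects her own half. She then sends that half as the second qubit of the next use, with superdense coding. The capacity is therefore 2, contrary to [1, Corollary 8].

Thus, strictly-causal CSI can supply entanglement at no cost in rate. This leads to our main result.

**Theorem 1.** There is no algorithm that, given a random-parameter quantum channel and a distortion function with rational entries, decides whether $(R,0)\in\mathbb C_{\text{s-c}}(\mathcal N)$ for some $R>0$.

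The proof is given in Appendix B. It uses only the product of a classical channel and a uniformly random Pauli operator on one qubit.

**Remark 1.** Suppose that $\mathbb C_{\text{s-c}}$ were described by a fixed finite system of entropy and distortion constraints, with auxiliary systems of computably bounded dimension. The question in Theorem 1 would then be a first-order sentence over the real exponential field. That theory is decidable if Schanuel's conjecture holds [21]. Under this conjecture, no such description exists, even with quantum auxiliaries.

The next theorem is unconditional and concerns channels with classical inputs.

**Theorem 2.** Let $P$ and $k_0$ be positive integers.

1. There is a c-q channel such that $(P,0)\in\mathbb C_{\text{s-c}}$, whereas $\bigcup_{k\ge1}\mathcal R^{(k)}_{\text{s-c}}$ has a distortion floor.
2. There is a c-q channel such that $(P,0)\in\mathbb C_{\text{s-c}}$, whereas $\bigcup_{k\le k_0}\mathcal R^{(k)}_{\text{n-c}}$ has a distortion floor.

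Part 1 contradicts [1, Theorem 3, part 1] even for product-state encoders. Alice describes the previous parameter by a quantum state, which is exponentially shorter than any adequate classical description. Since the regions are nested, part 2 shows that the single-letter formula fails for c-q channels in all three settings with CSI. Its proof also gives the following.

**Corollary 3.** For all $P$ and $k_0$, there is a classical source $S$ with quantum side information $B$ at the decoder, and a distortion function, such that the rate-distortion function at $D=0$ is at most 2. Yet, for every $k\le k_0$, the Luo-Devetak expression

$$\tfrac1k\min\,[\,I(Z;S^k)-I(Z;B^k)\,]$$

exceeds $P$. The minimum is over all classical descriptions $Z$ of $S^k$ that permit zero distortion.

Both statements are proved in Appendix C.

### B. Causal Side Information

For measurement channels, the outputs are classical, but Alice can still keep purifications of her inputs.

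**Theorem 4.** There are a measurement channel and $R>0$ such that $(R,0)\in\mathbb C_{\text{s-c}}\subseteq\mathbb C_{\text{caus}}$, whereas $\mathcal R_{\text{caus}}$, and hence $\mathcal R_{\text{s-c}}$, has a distortion floor.

The proof is given in Appendix D. Alice measures her purifications jointly at the end of a block. This steers the inputs she has already sent towards a description that is cheap to transmit. Consequently, part 2 of Theorems 3 and 5 in [1] requires a restriction on the encoder.

### C. Non-Causal Side Information

With non-causal CSI, the formula fails without any quantum effect.

**Theorem 5.** For all positive integers $P$ and $k_0$, there is a classical channel such that $(P,0)\in\mathbb C_{\text{n-c}}$, whereas $\bigcup_{k\le k_0}\mathcal R^{(k)}_{\text{n-c}}$ has a distortion floor.

The proof is given in Appendix E. Alice pairs up channel uses and sends the parameter of each through the other. The first output then serves both as an estimate of the second parameter and as a key to the second output.

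### D. Without Parameter Estimation

The non-causal capacity equals $\lim_k\frac1k\mathsf C(\mathcal N^{\otimes k})$ [1], [8]. We show that the first term and the limit can differ by almost the entire possible range.

**Theorem 6.** For every sufficiently large $N$, there is a c-q channel with $|B|=N$ such that

$$\big|\mathsf C(\mathcal N^{\otimes k})-\log k!\big|\le\frac{12}{\log N}\qquad\text{for } 1\le k\le\log N,$$

whereas $C_{\text{n-c}}(\mathcal N)\ge\log N-14\log\log N$.

The proof is given in Appendix F. The parameter restricts the states that Alice may send, but many parameter values always have an allowed state in common. Bob can detect that several outputs agree without learning what they are, as in quantum fingerprinting [22].

### E. Exact Characterizations

**Theorem 7.**

1. For every channel and every $\star$, the region $\mathbb C_\star(\mathcal N)$ is the closure of the set of pairs with
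$$0\le R\le\tfrac1kI(X;B^k),\qquad D\ge\mathbb E\,d(S^k,\hat S^k).$$
Here $k\ge1$, $X$ is independent of $S^k$, each family $\{\theta^{x,s^k}_{A^k}\}_{s^k}$ is $\star$-admissible, and $\hat S^k$ is measured from $(X,B^k)$.
2. For entanglement-breaking channels, $C_{\text{s-c}}$ and $C_{\text{caus}}$ equal $\max I(X;B)$. The maximum is over $X$ independent of $S$, with inputs $\theta^x$ and $\theta^{x,s}$, respectively. For measurement channels, $C_{\text{n-c}}=\mathsf C(\mathcal N)$.
3. For entanglement-breaking channels with Hamming distortion and $R>0$, the pair $(R,0)$ is achievable if and only if $R\le\max I(X,S;B)-H(S)$. Here $X$ is independent of $S$. The inputs are $\theta^x$ for strictly-causal CSI, and $\theta^{x,s}$ for causal or non-causal CSI.

The proof uses standard arguments and is given in Appendix G. Part 1 replaces the regularized formulas of [1]. Part 2 extends the causal capacity formula from c-q channels [8] and measurement channels [1] to all entanglement-breaking channels. The classical case of part 3 follows from [4], [23].

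## V. Summary and Discussion

The table shows whether formula (1) is exact for every channel in a class. Each entry reads "with estimation / without estimation". Entries established here for the first time, to our knowledge, are in bold.

| Channel class | No CSI | Strictly causal | Causal | Non-causal |
|---|---|---|---|---|
| Classical | yes / yes | yes / yes | yes / yes | **no** / yes |
| Measurement | yes / yes | **no** / yes | **no** / yes | **no** / **yes** |
| Classical-quantum | yes / yes | **no** / yes | **no** / yes | **no** / **no** |
| Entanglement breaking | yes / yes | **no** / yes | **no** / **yes** | **no** / **no** |

Three questions remain open. First, Theorem 1 concerns an exact threshold, and does not show that the region is impossible to approximate. Second, its channel is not entanglement breaking, so a different single-letter formula might exist for the classes in the table. Third, our examples use large alphabets and specially designed distortion functions. We do not know whether the same effects occur for Hamming distortion at $D>0$.

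## Appendix A. Tools

### A. Cited Results

Besides standard facts [24], [25], we use four results.

**(F1)** [19, Section 12]. An algorithm maps each Turing machine to a two-player game, with finite question set $\mathcal Q$ and answer set $\mathcal A$, with the following properties. If the machine does not halt, every finite-dimensional entangled strategy wins with probability at most $1/2$. If it halts, some finite-dimensional projective strategy wins with probability 1 and is *consistent*: each of Alice's measurements, when also performed on Bob's system, gives the same outcome on both sides.

**(F2)** [26, Section V]. Let $G^n$ be i.i.d. and known to Alice, and let $\omega^g$ be states of a system $K$. With any rates above $I(G;K)$ forward bits and $\log|K|$ ebits per letter, she can prepare $\bigotimes_i\omega^{G_i}$ at Bob's side with vanishing average error.

**(F3)** [27, Theorem 3]. Let Alice hold $E$ of a pure state on $EE'$, and let $\Delta_a\succeq0$ on $E'$ be the distortion observable for the estimate $a$. Suppose that a POVM on $E$ with outcome $\hat S$ has expected distortion $D$. Then, for every $r>I(\hat S;E')$, there are POVMs on $E^n$ with at most $2^{nr}$ outcomes $\hat s^n$ and average distortion at most $D+o(1)$.

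**(F4)** [28, Chapters 2 and 5]. Let $F$ be a function of independent uniform unit vectors in $\mathbb C^N$ that is $c$-Lipschitz in the joint Euclidean norm. Then $\Pr(F\ge\mathbb EF+\varepsilon)\le\exp(-(N-1)\varepsilon^2/c^2)$.

### B. Requests and Tags

It is convenient to let the distortion $d(s,j,\hat s)\in[0,1]$ depend on a classical register $J\in\mathcal J$ of the output, called the *request*. All definitions extend to this case. The following construction removes the dependence.

The *tagged channel* $\mathcal N_\ell$ has parameter $(S,T)$, where $T=(T_j)_{j\in\mathcal J}$ consists of independent uniform $\ell$-bit strings. Its output is $(B,T_J)$. An estimate is a triple $(\hat\jmath,\hat t,\hat s)$. Its distortion is $d(s,\hat\jmath,\hat s)$ if $\hat t=t_{\hat\jmath}$, and 1 otherwise. This is a channel in the sense of Section II, and tagging preserves each of our channel classes.

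**Lemma 8.** We have $\mathbb C_\star(\mathcal N)\subseteq\mathbb C_\star(\mathcal N_\ell)$. Moreover, if $(R,D)\in\mathcal R^{(k)}_\star(\mathcal N_\ell)$, then

$$\Big(R,\;D+\tfrac{1+\log|B|}{\ell}\Big)\in\mathcal R^{(k)}_\star(\mathcal N).$$

*Proof.* For the first claim, Bob outputs $(J,T_J,\hat S)$.

For the second, let $U$ be an auxiliary for $\mathcal N_\ell^{\otimes k}$. Write $T$ for all the tags and $T_J$ for the $k$ revealed ones. Since $T$ is independent of $S^k$, the variable $U'=(U,T)$ is a valid auxiliary for $\mathcal N^{\otimes k}$; when $U=(X,Z)$, attach $T$ to $X$. From $(U',B^k)$ one can form $T_J$ and run the same estimator.

Let $\phi$ and $\phi'$ be the rate expressions of $U$ and $U'$. The chain rule gives

$$\begin{aligned}\phi'-\phi&=I(T;B^k)+I(U;T\mid B^k,T_J)\\&=H(T)-H(T_J\mid B^k)-H(T\mid U,B^k,T_J).\end{aligned}$$

The first line shows that $\phi'\ge\phi$.

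Let $\pi_i$ be the probability that the $i$th estimate names a request other than $J_i$ together with its correct tag. By data processing, and conditioning on the indicators of these events, the last entropy is at most $\sum_i[1+(|\mathcal J|-1-\pi_i)\ell]$. Hence $\phi'-\phi\ge\ell\sum_i\pi_i-k$. Since $\phi\ge0$ and $\phi'\le k\log|B|$, the average of the $\pi_i$ is at most $(1+\log|B|)/\ell$. The distortion of letter $i$ increases by at most $\pi_i$. ∎

A distortion floor therefore survives tagging for large $\ell$, uniformly in $k$. It suffices to prove Theorems 2, 4, and 5 for channels with requests.

### C. Links and Compactness

**Lemma 9.** If the output is $(V,B')$, where $V$ is classical with $2^P$ values, then

$$I(U;V,B')-I(U;S)\le P+I(U,V;B')-I(U,V;S).$$

*Proof.* The left side equals $I(U;V)+I(V;S|U)+I(U;B'|V)-I(U,V;S)$. The first two terms sum to at most $H(V)$. ∎

**Lemma 10.** If $(0,0)\notin\mathcal R^{(k)}_\star(\mathcal N)$, then this region has a distortion floor.

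*Proof.* It suffices to show that $\mathcal R_\star$ is closed. The support lemma [24, Appendix C] bounds the alphabet of $U$ while preserving $q$, the average output state, $H(S|U)-H(B|U)$, and the distortion. When $U=(X,Z)$, apply it first to $Z$ for each $x$, and then to $X$. The remaining choices form a compact set on which (1) is continuous. ∎

## Appendix B. Proof of Theorem 1

Fix a Turing machine and its game from (F1). On question pairs that are never asked, declare all answers winning.

### A. A One-Way Problem

Given a conditional pmf $p(\alpha|\xi)$, let $G=(\xi,\alpha)$, with $\xi$ uniform on $\mathcal Q$. A *query* $\Gamma$ is uniform on $\mathcal Q\times\{\text{play},\text{check}\}$. A reply $\beta\in\mathcal A$ is wrong in two cases:

- $\Gamma=(\zeta,\text{play})$, and the answers $(\alpha,\beta)$ lose on the questions $(\xi,\zeta)$;
- $\Gamma=(\xi,\text{check})$ and $\beta\ne\alpha$.

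An *encoding* consists of states $\omega^g$ of a finite-dimensional system $K$, and one POVM for each query. Its error is the probability of a wrong reply when $\Gamma$ is independent of $(G,K)$.

**Lemma 11.** One can compute $\delta\in(0,1)$ and a finite list of triples $(p,\Phi_0,\Phi_1)$, with $p$ rational and integers $\Phi_0>\Phi_1\ge1$, such that:

1. If the machine halts, some triple has an error-free encoding with $I(G;K)<\log(\Phi_0/\Phi_1)$.
2. Otherwise, for every triple, every encoding with error at most $\delta$ has $I(G;K)\ge\log(\Phi_0/\Phi_1)$.

*Proof.* Put $\nu=|\mathcal Q|$, $\delta'=2\nu^2\delta$, and $f=h(\delta')+\delta'\log|\mathcal A|$. Choose a rational $\delta>0$ and an integer $L$ such that

$$\delta'+\sqrt{\nu(\delta+f)}<\tfrac12,\qquad \log(1+|\mathcal A|^2/L)<\delta/2 .$$

List all $p$ whose entries are multiples of $1/L$. For each one, choose $\Phi_0,\Phi_1$ with

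$$H(\alpha|\xi)+\delta/2<\log(\Phi_0/\Phi_1)<H(\alpha|\xi)+\delta .$$

Suppose that the machine halts. In the perfect strategy, let $p^*(\alpha|\xi)$ be the law of Alice's answer, $\omega^{\xi,\alpha}$ Bob's conditional state, and $\omega$ his marginal. For each $\xi$, round down every entry of $p^*(\cdot|\xi)$ except a largest one, which takes the remainder. This gives a listed $p\le(1+|\mathcal A|^2/L)p^*$.

The states $\omega^{\xi,\alpha}$ form an error-free encoding, with the checks answered by consistency. Since $p^*(\alpha|\xi)\omega^{\xi,\alpha}\preceq\omega$,

$$I(G;K)\le\mathbb E\,D(\omega^G\|\omega)\le\mathbb E\log\frac1{p^*(\alpha|\xi)}\le H(\alpha|\xi)+\delta/2 .$$

This proves part 1.

Now suppose that an encoding has error at most $\delta$ and $I(G;K)<\log(\Phi_0/\Phi_1)$. For each fixed $\xi$ and query, its error is at most $\delta'$. Fano's inequality for the checks gives $H(\alpha|\xi,K)\le f$. Hence

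$$I(\xi;K)=I(G;K)-H(\alpha|\xi)+H(\alpha|\xi,K)\le\delta+f .$$

Let $\omega^\xi$ be the state of $K$ given $\xi$, and $\omega$ its average. Then $D(\omega^\xi\|\omega)\le\nu(\delta+f)$ for every $\xi$. The squared fidelity is at least $2^{-D}$. By Uhlmann's theorem, a fixed purification $\varphi$ of $\omega$ is therefore within trace distance $\sqrt{\nu(\delta+f)}$ of a purification $\varphi^\xi$ of $\omega^\xi$.

Some measurement on the purifying system of $\varphi^\xi$ produces the ensemble $\{p(\alpha|\xi),\omega^{\xi,\alpha}\}_\alpha$. Let Alice use this measurement on $\varphi$, and let Bob use his POVM for $(\zeta,\text{play})$. On every question pair, they lose with probability at most $\delta'+\sqrt{\nu(\delta+f)}<1/2$. By (F1), the machine halts. ∎

### B. The Channel

Fix a listed triple. The parameter has independent components: $G$, uniform symbols $E_0\in[\Phi_0]$ and $E_1\in[\Phi_1]$, a uniform bit $\sigma$, and a uniform Pauli operator.

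The input consists of a classical *mode* $\mu\in\{0,1\}$, a classical symbol $V\in[\Phi_0]$, and a qubit. The output consists of $V$, the qubit $Q$ after the Pauli operator, and the request $J=(\mu\oplus\sigma,\Gamma)$. Here $\Gamma$ is a fresh query that Alice never sees.

The parameter and the request determine $\mu$. The distortion is 0 if the estimate gives $\sigma$ and $E_\mu$ correctly and, when $\mu=1$, a correct reply to $\Gamma$. Otherwise it is 1. Let $\mathcal N$ be the tagged version of this channel, with $\ell\ge(2/\delta)\log\Phi_0$.

We show that the machine halts if and only if one of these finitely many channels has a positive rate at zero distortion. This implies the theorem.

### C. Achievability

Suppose that the machine halts, and take the triple and encoding of Lemma 11, part 1. Fix $\pi>0$ with $\pi(1+\log|K|)\le1$.

In each block of length $n$, Alice establishes $n$ ebits as in Example 1. She uses mode 1 in the first $\lfloor\pi n\rfloor$ positions and mode 0 elsewhere, so Bob recovers every $\sigma_i$. In the next block, she uses the symbols $V$ to send the required values $E_\mu$. She also uses them to prepare, by (F2), the states $\omega^{G_i}$ for the positions in mode 1.

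Bob can then answer the queries. Over many blocks, the distortion vanishes, and the rate left for the message is

$$\log\Phi_0-(1-\pi)\log\Phi_0-\pi\big(\log\Phi_1+I(G;K)\big)>0 .$$

### D. Converse

Suppose that the machine does not halt. Consider codes of rate $R-o(1)$ with vanishing error and distortion. Let $W_i$ be the $i$th parameter, including the tags but excluding the Pauli operator.

Given $(M,W^n)$, the qubits $Q^n$ are maximally mixed. Indeed, the marginal on $A^i$ does not depend on the $i$th Pauli operator, so we can average over these operators in the order $n,n-1,\dots,1$. Thus $(Q^n,\Gamma^n)$ is independent of $(M,W^n)$. The other outputs are classical, so

$$I(M,W^n;B^n)\le n(\log\Phi_0+1+\ell).$$

By independence, $I(W^n;B^n|M)\ge\sum_iI(W_i;B^n)$. Let $\tau$ be uniform on $[n]$, put $O=(\tau,B^n)$, and drop the index from variables at time $\tau$. Fano's inequality gives

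$$R\le\log\Phi_0+1+\ell-I(W;O)+o(1). \tag{2}$$

Write $W=(\sigma,W')$ with $W'=(G,E_0,E_1,T)$, and put $C=(\sigma,\Gamma,T_J)$. By strict causality, $(\sigma,\mu,\Gamma)$ is independent of $W'$. Moreover, $(\mu,\Gamma,T_J)$ is a function of $(\sigma,O)$, and Bob recovers $\sigma$ with probability $1-o(1)$. Therefore

$$I(W;O)\ge1+\ell+I(W';O\mid\mu,C)-o(1). \tag{3}$$

It remains to show that the conditional mutual information in (3) is at least $\log\Phi_0-o(1)$.

Pass to a subsequence on which the law of $\mu$ converges. A mode of vanishing probability can be ignored. Condition on any other mode, so that the conditional distortion vanishes.

Let $\pi'$ be the probability that the estimate names a request other than $J$. Given $C$, the symbol $E_\mu$ and the unrevealed tags are independent and uniform. Except with probability $o(1)$, the estimate contains $E_\mu$ if it names $J$, and an unrevealed tag otherwise. By Fano's argument,

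$$I(E_\mu,T;O\mid C)\ge(1-\pi')\log\Phi_\mu+\pi'\ell-o(1). \tag{4}$$

If $\mu=0$ or $\pi'\ge\delta/2$, this is at least $\log\Phi_0-o(1)$.

Otherwise, $\mu=1$, $\pi'<\delta/2$, and (4) is at least $\log\Phi_1-o(1)$. Let $K$ consist of $(\sigma,E_1,T)$ and of $O$ with the registers $\Gamma$ and $T_J$ deleted. The variable $G$ has its original law, $\Gamma$ is uniform and independent of $(G,K)$, and $O$ can be rebuilt from $(K,\Gamma)$. Hence Bob's decoder defines an encoding with error at most $\delta/2+o(1)$. For large $n$, Lemma 11 gives

$$I(G;O\mid C,E_1,T)=I(G;K)\ge\log(\Phi_0/\Phi_1).$$

Adding this to (4) gives $\log\Phi_0-o(1)$ again. By (2) and (3), $R=0$. ∎

## Appendix C. Proof of Theorem 2 and Corollary 3

### A. The Exclusion Task

Let $S$ be uniform on $[L]$, and let the request $J$ be an independent uniform three-element subset of $[L]$. The distortion is 0 if $\hat S\in J\setminus\{S\}$, and 1 otherwise.

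We use two elementary facts.

- If the Gram matrix of unit vectors $\phi_a$ is a sum $\sum_yG^y$ with $G^y\succeq0$, then some POVM gives outcome $y$ on $\phi_a$ with probability $G^y_{aa}$. To see this, write $G^y$ as the Gram matrix of vectors $\chi^y_a$. Apply the isometry $\phi_a\mapsto\bigoplus_y\chi_a^y$ on the span, and measure $y$.
- A real symmetric, diagonally dominant matrix with nonnegative diagonal is a sum of positive semidefinite matrices, each supported on at most two indices.

Let $\psi_1,\dots,\psi_L$ be unit vectors with all pairwise inner products equal to $c$. Denote their Gram matrix by $G_c$.

**Lemma 12.** Let $1/2<c\le1$. There is $D_1=D_1(L,c)>0$ with the following property. Let $U$ be classical, with $J$ independent of $(U,S)$. If a measurement of $(U,J,\psi_S)$ has distortion $D$, then $H(S|U)\le2+D/D_1$.

*Proof.* No POVM $\{\Lambda_y\}_{y\in j}$ indexed by a triple $j$ satisfies $\Lambda_y\psi_y=0$ for all $y$. Otherwise, summing over ordered pairs in $j$,

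$$6c=\sum_y\sum_{a\ne b}\langle\psi_a|\Lambda_y|\psi_b\rangle\le\sum_y\sum_a\langle\psi_a|\Lambda_y|\psi_a\rangle=3,$$

since only one unordered pair contributes for each $y$. By compactness, $\sum_y\langle\psi_y|\Lambda_y|\psi_y\rangle\ge\kappa>0$ for all such POVMs.

Let $p_3(u)$ be the third largest value of $p(s|u)$. The request formed by the three most likely values shows that $D\ge\kappa L^{-3}\,\mathbb E\,p_3(U)$. Hence $S$ lies outside its two most likely values with probability at most $L^4D/\kappa$. It follows that $H(S|U)\le2+(L^4D/\kappa)\log L$. ∎

### B. Part 1

Put $N=\lceil16\ln L\rceil$. By Hoeffding's inequality for random sign vectors, there are unit vectors $\phi_1,\dots,\phi_L\in\mathbb R^N$ whose pairwise inner products are at most $1/2$ in absolute value. Choose $L$ with $\log L>P+\log N+3$.

The channel takes $a\in[L]$ and a $P$-bit string $v$, and outputs $(\phi_a,v,J)$. At time $i+1$, Alice sends $a=s_i$ and $P$ message bits. The Gram matrix of every triple is diagonally dominant. By the two facts, Bob can name an element of $J_i$ other than $s_i$ with certainty. Hence $(P,0)$ is achievable.

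Now let $(R,D)\in\mathcal R^{(k)}_{\text{s-c}}$. Since $J^k$ is independent noise, $I(U;B^k)\le k(P+\log N)$. Given $X$, the output is independent of $(Z,S^k)$, so $\hat S_i$ can be generated from $(U,J_i)$ alone. Lemma 12 with $c=1$ gives

$$I(U;S^k)\ge\sum_iI(U;S_i)\ge k(\log L-2-D/D_1).$$

Thus $R\ge0$ forces $D>D_1$, for every $k$. ∎

### C. Part 2

The following lemma shows that a short joint description overcomes the obstruction in Lemma 12.

**Lemma 13.** For every $L\ge3$, there are $m$, $c>1/2$, and a cover of $[L]^m$ by $4^m$ sets with the following property. For each set $\mathcal C$ of the cover and all requests $j_1,\dots,j_m$, some measurement of $\bigotimes_i\psi_{s_i}$ has zero distortion for every $s\in\mathcal C$.

*Proof.* For $y\in\prod_ij_i$, say that a word $s$ *avoids* $y$ if $s_i\ne y_i$ for all $i$. In that case, define a box $\prod_iN_i$ by

$$N_i=\begin{cases}j_i\setminus\{y_i\},&s_i\in j_i,\\ \{s_i\},&s_i\notin j_i.\end{cases}$$

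Call $s\in\mathcal C$ *isolated* if, for all requests, it avoids some $y$ whose box meets $\mathcal C$ only in $s$.

*Step 1: a cover by sets of isolated words.* Fix an integer $r$ with $L^3(6/7)^r<1$. Put each word in $\mathcal C$ independently with probability $p=(2/7)^m$, and condition on $s\in\mathcal C$.

For given requests, the union of all boxes of $s$ has at most $3^m$ words. The probability that some choice of requests puts $r$ other codewords in this union is at most $L^{3m}(3^mp)^r\to0$. The probability that another codeword lies within Hamming distance $r$ of $s$ is at most $(mL)^rp\to0$.

Suppose that neither event occurs. Given requests, choose each $y_i$ uniformly in $j_i\setminus\{s_i\}$. Each other codeword in the union lies in the resulting box with probability at most $2^{-r}$. Since $r2^{-r}<1$, the word $s$ is isolated.

Delete all non-isolated words. The others remain isolated, and for large $m$ each word is present with probability at least $p/2$. So $4^m$ independent copies of this set cover $[L]^m$, except with probability at most $L^m\exp(-(8/7)^m/2)<1$. Fix such an $m$ and such a cover.

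*Step 2: one letter at $c=1/2$.* For a triple $j$ and $y\in j$, let $u_y$ be the indicator vector of $j\setminus\{y\}$. Let $w$ be half the indicator vector of $[L]\setminus j$, and let $\Pi$ be the coordinate projector onto $[L]\setminus j$. Set

$$G^y=\tfrac12(u_y+w)(u_y+w)^{\mathsf T}+\tfrac16ww^{\mathsf T}+\tfrac16\Pi .$$

An entrywise check gives $\sum_{y\in j}G^y=G_{1/2}$. Row $y$ of $G^y$ vanishes. The range of $G^y$ contains $u_y$ and every standard basis vector $e_a$ with $a\notin j$.

*Step 3: increasing $c$.* Fix a nonempty $\mathcal C$ and the requests. The restriction of $G_{1/2}^{\otimes m}$ to $\mathcal C$ is the sum over $y$ of the restrictions of $\bigotimes_iG^{y_i}$.

Suppose that $y$ isolates $s$. The indicator of its box lies in the range of $\bigotimes_iG^{y_i}$, and restricts to $e_s$ on $\mathcal C$. Hence the restricted matrix dominates a positive multiple of $e_se_s^{\mathsf T}$. Subtracting a small such multiple for every $s$ gives

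$$G_{1/2}^{\otimes m}\big|_{\mathcal C}=\eta I+\sum_yH^y,\qquad\eta>0,$$

where $H^y\succeq0$ is supported on the words that avoid $y$.

For $c>1/2$ close enough to $1/2$, the matrix $G_c^{\otimes m}|_{\mathcal C}-\sum_yH^y$ is diagonally dominant. It is therefore a sum of positive semidefinite matrices supported on at most two words each. Any two words avoid a common $y$, so these matrices can be absorbed into the $H^y$. The first fact now gives the measurement. There are finitely many sets and requests, so one $c$ serves for all. ∎

Take $\log L=2k_0(P+2)+10$, and take $m$ and $c$ from Lemma 13. The channel consists of a noiseless link $V$ of $P+2$ bits, together with the outputs $Q=\psi_S$ and $J$. After each block of $m$ letters, Alice names a set of the cover that contains its parameters. This takes 2 bits per letter, so $(P,0)\in\mathbb C_{\text{s-c}}$.

Let $(R,D)\in\mathcal R^{(k)}_{\text{n-c}}$ with $k\le k_0$, and put $U'=(U,V^k)$. The state of $Q^k$ depends only on $S^k$, and $J^k$ is independent noise. Lemma 9 therefore gives

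$$kR\le k(P+2)-I(U';S^k\mid Q^k).$$

Choose a letter $i$ with distortion at most $D$, and put $U_i=(U',S^{\setminus i})$. Then

$$I(U';S^k\mid Q^k)\ge I(U';S_i\mid Q_i,S^{\setminus i})\ge H(S_i|Q_i)-H(S_i|U_i).$$

The average state of $Q_i$ has an eigenvalue above $1/2$. Hence $H(Q_i)\le1+\frac12\log L$, and so $H(S_i|Q_i)\ge\frac12\log L-1$. The estimate $\hat S_i$ can be generated from $(U_i,J_i,Q_i)$, so Lemma 12 bounds $H(S_i|U_i)$. Altogether, $kR\le-2+D/D_1$, which gives the floor. ∎

### D. Proof of Corollary 3

Use the tagged source $(S,T)$ with side information $(Q,J,T_J)$. Lemma 13 gives zero distortion at rate 2. Suppose that the Luo-Devetak expression were at most $P$ for some $k\le k_0$. Combining its minimizer $Z$ with an independent uniform link input $X$ would put $(0,0)$ in $\mathcal R^{(k)}_{\text{s-c}}$ of the tagged channel. This contradicts the floor. ∎

## Appendix D. Proof of Theorem 4

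Let $L=2N-1$, and let $S=\{s_-,s_+\}$, with $s_-<s_+$, be a uniform pair in $[L]$. For $0<\varepsilon<1/4$, put

$$|\theta_\pm\rangle=\sqrt{1-\varepsilon}\,|0\rangle\pm\sqrt\varepsilon\,|1\rangle,\qquad \Lambda_\pm=\varepsilon\big(I-|\theta_\pm\rangle\langle\theta_\pm|\big).$$

The channel has a noiseless classical link $V\in[N]$ and a qubit input $A$. It measures the qubit with $\{\Lambda_+,\Lambda_-,I-\Lambda_+-\Lambda_-\}$, and outputs the request $J=s_+$, $s_-$, or $\bot$, respectively. The distortion is 0 if $\hat S\in S\setminus\{J\}$, and 1 otherwise. We will take $N$ large and then $\varepsilon$ small.

### A. Achievability

For each letter, Alice prepares $\frac1{\sqrt2}\sum_\pm|\theta_\pm\rangle_A|\pm\rangle_E$, sends $A$, and keeps $E$. If she measured $E$ and announced $\hat S=s_\pm$, the distortion would be zero, because $\Lambda_\pm|\theta_\pm\rangle=0$. For this measurement,

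$$I(\hat S;S,A)=\log(L/2)+h(\varepsilon),$$

which is less than $\log N$ for small $\varepsilon$.

Apply (F3) with Alice's system $(S,E)$, and with the reference consisting of $A$ and a purifying copy of $S$. The distortion observables are diagonal in that copy, so the conclusion also holds for classical $S$. Alice performs the resulting joint measurement at the end of each block and sends its outcome in the next block. The rest of the link carries a positive message rate.

### B. The Distortion Floor

Suppose that a choice $U=(X,Z)$ for $\mathcal R_{\text{caus}}$ has zero distortion. Append to $X$ an independent table of the link symbols generated for each $(x,s)$. This does not decrease the rate expression, so we may assume that $V$ is a function of $(X,S)$.

Given $x$, call a pair $s$ *safe* for $a\in s$ if $J=a$ has probability zero. Since $\Lambda_++\Lambda_-$ is positive definite, a pair is safe for at most one element. Let $n_x(a)$ be the number of pairs safe for $a$.

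Fix $(x,z,v)$, and let $\mathcal E$ be the set of pairs of positive conditional probability. The outcome $\bot$ is always possible, so an estimate $a$ returned on $\bot$ belongs to every pair in $\mathcal E$. If $s\in\mathcal E$ is not safe for $a$, then $J=a$ can occur, and the estimate must be the other element of $s$. There is thus at most one such pair, and $|\mathcal E|\le1+n_x(a)$. Consequently,

$$H(S|U,V)\le\mathbb E\log\Big(1+\max_{a\in S}n_X(a)\Big).$$

Suppose that $t$ elements have $n_x(a)\ge\frac34(L-1)$. Counting the pairs that meet them gives $\frac34(L-1)t\le\binom t2+t(L-t)$, so $t\le N$. Since $S$ is independent of $X$, it misses all these elements with probability at least $\frac14-o(1)$ as $N\to\infty$. Hence

$$I(U,V;S)\ge\log\tbinom L2-\log L+\tfrac14\log\tfrac43-o(1)=\log N+\tfrac14\log\tfrac43-o(1).$$

By Lemma 9, the rate expression is at most $H(J)-\frac14\log\frac43+o(1)$. Since $H(J)\le h(2\varepsilon)+2\varepsilon\log L$, it is negative for large $N$ and small $\varepsilon$. Lemma 10 gives the floor. ∎

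## Appendix E. Proof of Theorem 5

Let $F$ be the field with $2^r$ elements, and read indices modulo 3. Define $(\partial x)_j=x_{j+1}-x_{j+2}$ for $x\in F^3$. The kernel of $\partial$ consists of the constant vectors, and its image is $F^3_0=\{a:a_1+a_2+a_3=0\}$.

Put $\pi=1/(100k_0)$. Each letter has type A or type B with probability $\pi/2$ each, and is otherwise idle. The type is part of both the parameter and the output. The input is $x\in F^3$.

- **Type A.** The parameter is a uniform $a\in F_0^3$. The output is $(J,x_{J+1},x_{J+2})$, with a fresh uniform request $J\in[3]$. Bob must give $a_J$.
- **Type B.** The parameter is a uniform $b\in F^3$. The output is $(G,\partial(b+Gx))$, with fresh noise $G$ uniform on $F\setminus\{0\}$. Bob must give $(j,b_{j+1},b_{j+2})$ for some $j$ of his choice.
- **Idle.** The parameter and output are constant, and nothing is required.

The distortion is 0 if Bob meets the requirement, and 1 otherwise. We also add a noiseless link of $P$ bits.

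### A. Achievability

Alice pairs the $t$th letter of type A with the $t$th letter of type B. The expected number of unpaired letters is $o(n)$. In the first letter of a pair, she sends $x=b$. In the second, she sends some $x$ with $\partial x=a$.

The first output gives $b_{J+1}$ and $b_{J+2}$, which meets the second requirement and determines $(\partial b)_J$. The second output contains $(\partial b)_J+Ga_J$, so Bob also obtains $a_J$. The link carries the message, and $(P,0)$ is achievable.

### B. The Distortion Floor

First omit the link, and consider a $k$-letter choice with zero distortion and output $Y^k$. By appending independent randomness to $U$, we may assume that the input is a function of $(U,S^k)$.

The type sequence is a function of both $S^k$ and $Y^k$. Hence $I(U;Y^k)-I(U;S^k)$ is the average of the same expression $\phi$ conditioned on the type sequence. With $t$ non-idle letters, $\phi\le2rt$. We improve this bound for $t=1$.

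*One letter of type A.* Each $a_j$ is a function of $(U,x_{j+1},x_{j+2})$, so $H(x|U)\ge H(a|U)$. By Han's inequality, $H(Y|U,J)\ge\frac23H(x|U)$. Therefore

$$\phi\le2r-\tfrac23H(a|U)-\big(2r-H(a|U)\big)\le\tfrac23r .$$

*One letter of type B.* The output is a function of $(U,b,G)$, so

$$\phi\le2r-H(Y|U,G)-3r+H(b|U)=-r+H(b|U,Y).$$

Fix $u$. Suppose that two possible values $b\ne b'$ give the same output for some $g$. They share a correct estimate, so they differ in exactly one coordinate, and $\partial(b-b')\ne0$. The equation $\partial(b-b')+g\,\partial(x-x')=0$ then has at most one solution $g$.

For each $b$, there are at most $3(2^r-1)$ such values $b'$. The expected number of values compatible with the output is therefore at most 4. By Jensen's inequality, $H(b|U,Y)\le2$, so $\phi\le2-r$.

For $k\le k_0$ and $r\ge6$, averaging gives

$$\begin{aligned}\tfrac1k\big[I(U;Y^k)-I(U;S^k)\big]&\le\pi(1-\pi)^{k-1}\big(1-\tfrac r6\big)+2rk\pi^2\\&\le\pi\,(0.99-0.145\,r).\end{aligned}$$

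Choose $r$ so that this is less than $-P$. By Lemma 9, the link adds at most $P$. Thus $(0,0)\notin\mathcal R^{(k)}_{\text{n-c}}$ for $k\le k_0$, and Lemma 10 gives the floor. ∎

## Appendix F. Proof of Theorem 6

Set

$$\lambda=\lceil\log N\rceil,\quad \varepsilon=\lambda^{-3},\quad m=2^{2\lambda^2},\quad L=2^{2\lambda^3},\quad K=\lfloor N/\lambda^{13}\rfloor .$$

A *label* is a nonempty subset of $[L]$ of size at most $K$. Each label $z$ is assigned a unit vector $\psi_z\in\mathbb C^N$, chosen below. Let $W_w$, $w\in[N^2]$, be the Weyl operators.

The parameter is uniform on $[L]$. The input is a pair $(x,w)$ with $x\subseteq[L]$ and $|x|\le K-1$. The output is $W_w\psi_{x\cup\{s\}}$.

### A. Lower Bound

For $k\le K$, take $U=(w_1,\dots,w_k)$ uniform and independent of $S^k$. Send $x_i=\{s_1,\dots,s_k\}\setminus\{s_i\}$, so that all $k$ letters have the same label.

Given $U$, the output lies in a unitary image of the symmetric subspace. The average output is maximally mixed. Hence

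$$\mathsf C(\mathcal N^{\otimes k})\ge k\log N-\log\binom{N+k-1}{k}\ge\log k!-k^2/N .$$

This proves the lower bound for $k\le\log N$. With $k=K$, Theorem 7, part 1, gives

$$C_{\text{n-c}}\ge\log(K/e)-1\ge\log N-14\log\log N$$

for large $N$.

### B. Choice of the Vectors

A *word* is a sequence $\omega=(z_i,w_i)_{i\le k}$. Let $\Psi_\omega$ be the projector onto $\bigotimes_iW_{w_i}\psi_{z_i}$. Two words are *disjoint* if no label occurs in both. Put $a=k!/N^k$.

**Lemma 14.** For large $N$, the vectors can be chosen so that, for all $k\le\lambda$, all pairwise disjoint words $\omega_1,\dots,\omega_m$, and all $0\preceq\Lambda\preceq I$,

$$\frac1m\sum_t\operatorname{Tr}\Lambda\Psi_{\omega_t}\le a\operatorname{Tr}\Lambda+3\varepsilon .$$

*Proof.* We use a net and concentration argument, as in state randomization [26]. Draw the vectors independently and uniformly.

A label that occurs $j$ times in a word contributes, in expectation, a rotated normalized projector onto the symmetric subspace. This operator is at most $(j!/N^j)I$. Hence $\mathbb E\Psi_\omega\preceq aI$.

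Each summand is a $2k$-Lipschitz function of the vectors in its word. The words are disjoint, so the average is $(2k/\sqrt m)$-Lipschitz. By (F4), it exceeds its mean by $\varepsilon$ with probability at most $\exp(-m(N-1)/(4\lambda^8))$.

There are at most $(L^KN^2)^k$ words. The operators $\Lambda$ have an $\varepsilon$-net in operator norm of size at most $(3/\varepsilon)^{N^{2k}}\le(3/\varepsilon)^m$. The union bound gives a total failure probability of at most

$$\lambda\exp\Big(m\Big[\frac{2N}{\lambda^9}+2\lambda^2+\ln\frac3\varepsilon-\frac{N-1}{4\lambda^8}\Big]\Big),$$

which is less than 1 for large $N$. Passing from the net to all $\Lambda$ changes the deviation from the mean by at most $2\varepsilon$. ∎

### C. Upper Bound

Fix $k\le\lambda$ and any auxiliary $U$. The inputs and parameters determine a random word $\Omega$ whose $i$th label contains $S_i$. Condition on $U=u$. Let $\rho_u=\mathbb E[\Psi_\Omega\mid u]$ and $D_u=D(p_{S^k|u}\|q^k)$.

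Call a label *heavy* if it occurs in $\Omega$ with probability more than $\eta=\varepsilon/(\lambda m^2)$. There are at most $k/\eta$ heavy labels. Let $\beta$ be the probability that $\Omega$ contains one.

Under $q^k$, some $S_i$ belongs to a heavy label with probability at most $k^2K/(\eta L)\le2^{-\lambda^3}$. Given $u$, this event has probability at least $\beta$. Data processing for relative entropy yields

$$\beta\le\varepsilon(D_u+1). \tag{5}$$

If $\beta\le1/2$, draw $m$ independent copies of $\Omega$, each conditioned to have no heavy label. They are pairwise disjoint except with probability at most $\binom m2\,2k\eta\le\varepsilon$. Taking expectations in Lemma 14 gives

$$\operatorname{Tr}\Lambda\rho_u\le a\operatorname{Tr}\Lambda+4\varepsilon+2\beta .$$

This inequality is trivial if $\beta>1/2$.

Let $\mu_j$ be the eigenvalues of $\rho_u$, and let $\Lambda$ project onto those above $a$. By (5), $\sum_j(\mu_j-a)^+\le\varepsilon(6+2D_u)$. Since $a\le1/2$, convexity on $[a,1]$ gives, for all $\mu\in[0,1]$,

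$$\mu\log\frac\mu a\le\frac{\log(1/a)}{1-a}(\mu-a)^+\le2\lambda^2(\mu-a)^+ .$$

Therefore

$$k\log N-H(\rho_u)=\log k!+\sum_j\mu_j\log\frac{\mu_j}a\le\log k!+\frac{12+4D_u}\lambda .$$

The average of $D_u$ is $I(U;S^k)$. For $\lambda\ge4$, we conclude that $I(U;B^k)-I(U;S^k)\le\log k!+12/\lambda$. ∎

## Appendix G. Proof of Theorem 7

### Part 1

Regard $k$ uses as the c-q channel $x\mapsto\rho^x_{B^k}$. Use a Holevo-Schumacher-Westmoreland code with vanishing maximal error, whose codeword types tend to $p_X$ [25]. A tensor product of admissible families is admissible.

By the gentle measurement lemma, decoding changes the joint state of the parameters and outputs by $o(1)$ in trace distance. Bob then applies the estimation POVM for each decoded symbol, and obtains distortion at most $D+o(1)$.

For the converse, take $k=n$ and $X=M$, and apply Fano's inequality and the Holevo bound.

### Part 2

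Write $\mathcal N^{(s)}$ as a measurement with outcome $Y$, followed by a preparation that depends on $(s,y)$. Given a code, set

$$X_i=(M,S^{\setminus i},Y^{i-1}).$$

Let $\theta^{x_i,s_i}$ be the conditional state of $A_i$.

For a causal encoder, the law of $Y^{i-1}$ depends only on $(M,S^{i-1})$, so $X_i$ is independent of $S_i$. For a strictly-causal encoder, the marginal on $A^i$ does not depend on $s_i$, so neither does $\theta^{x_i,s_i}$. Since $B^{i-1}$ can be prepared from $X_i$,

$$nR-o(n)\le\sum_iI(M,B^{i-1};B_i)\le\sum_iI(X_i;B_i).$$

Including a uniform time index in $X$ gives the converse. Part 1 with $k=1$ gives achievability.

For a measurement channel with non-causal CSI, put $U_i=(M,Y^{i-1},S_{i+1}^n)$. The classical Gel'fand-Pinsker converse [24, Section 7.6] uses only Fano's inequality, the Csiszár sum identity, and the independence of $M,S_1,\dots,S_n$. It gives

$$nR-o(n)\le\sum_i\big[I(U_i;Y_i)-I(U_i;S_i)\big].$$

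Given $(U_i,S_i)$, the outcome $Y_i$ is obtained by measuring the conditional state of $A_i$. Each term is therefore at most $\mathsf C(\mathcal N)$. For achievability, apply the classical theorem to the finite set of inputs $\theta^{u,s}$.

### Part 3

Vanishing Hamming distortion and vanishing error give $H(M,S^n|B^n)=o(n)$. With $X_i$ as in part 2,

$$n\big(R+H(S)\big)-o(n)\le I(M,S^n;B^n)\le\sum_iI(X_i,S_i;B_i).$$

This proves the converse for strictly-causal and causal encoders.

For a non-causal encoder, $X_i$ may depend on $S_i$. Write it as a function of $S_i$ and a variable $X_i'$ independent of $S_i$. Replacing $X_i$ by $X_i'$ leaves $I(X_i,S_i;B_i)$ unchanged, so the causal bound applies.

Achievability follows from the direct parts of [1, Theorems 3 and 5], with $Z=S$. ∎
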